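\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\barlp}{\overline{\Delta}}
\newcommand{\R}{\mathbb{R}^{n+1}(c)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Polyharmonic CMC hypersurfaces in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper CMC triharmonic hypersurface in a space form has constant scalar curvature, with no assumption on its principal curvatures. In particular, CMC triharmonic hypersurfaces in $\RR^{n+1}$ are minimal for all $n$. For every order $k\ge3$ we prove a curvature estimate, which shows that complete CMC $k$-harmonic hypersurfaces in $\RR^{n+1}$ are minimal. It also yields constant scalar curvature for complete proper CMC $4$-harmonic hypersurfaces of dimension $n\ge 3$ in a space form. Finally, we prove an extension theorem. It removes the completeness assumption for CMC $k$-harmonic surfaces in $\RR^3$ and from the classification of proper CMC triharmonic hypersurfaces in $\mathbb{S}^4$.
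\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $\phi:M\to N$ be a smooth map between Riemannian manifolds, with tension field $\tau$ and rough Laplacian $\barlp$. It is called \emph{$k$-harmonic} if it is critical for the $k$-energy
\begin{equation*}
E_{2s}(\phi)=\frac12\int_M|\barlp^{s-1}\tau|^2,\qquad
E_{2s+1}(\phi)=\frac12\int_M|\bar\nabla\barlp^{s-1}\tau|^2 .
\end{equation*}
These functionals agree with those of Eells and Sampson when $k\le3$ or $N$ is flat (see \cite{BMOR}). For $k=2$ and $k=3$ one speaks of biharmonic and triharmonic maps. A submanifold is $k$-harmonic if its isometric immersion is, and it is \emph{proper} if in addition it is not minimal.

B.-Y. Chen \cite{Chen91} conjectured that Euclidean space contains no proper biharmonic submanifold, and Maeta \cite{Ma1} extended the conjecture to all $k$. For hypersurfaces, the case $k=2$ was settled in the recent preprints of Fu-Hong-Yang \cite{FHY} and Z. Wang \cite{Wang}. For $k\ge3$ and $n\ge 3$, on the other hand, Fu-Luo-Yang \cite{FLY} found proper $k$-harmonic hypersurfaces in $\RR^{n+1}$. Their examples are incomplete and have nonconstant mean curvature, and they leave open the case of surfaces in $\RR^3$.

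We study hypersurfaces of constant mean curvature (CMC) in the simply connected space form $\R$ of curvature $c\in\{0,\pm1\}$. Montaldo-Oniciuc-Ratto \cite{MOR} treated triharmonic CMC surfaces. They also showed, for every $k$, that a CMC $k$-harmonic hypersurface is minimal if $c\le0$ and its scalar curvature is constant. Chen-Guan \cite{CG1} proved that a proper CMC triharmonic hypersurface has constant scalar curvature if it has at most three distinct principal curvatures, and they considered four in \cite{CG2}. Fu-Yang \cite{FY} removed the assumption on the principal curvatures for $c\neq0$. For $c=0$ they obtained the conclusion when $n=5$, or when the principal curvature zero has multiplicity at most one. Our first result has no such restriction.

\begin{thm}\label{thm1}
Every proper CMC triharmonic hypersurface $M^n$ $(n\ge2)$ in $\R$ has constant scalar curvature.
\end{thm}

\begin{cor}\label{cor1}
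Every CMC triharmonic hypersurface in $\RR^{n+1}$ is minimal.
\end{cor}

\begin{rem}
The case $c\ne0$ of Theorem \ref{thm1} is due to Fu-Yang; we include it because it takes only a few lines in our approach. The statement of Corollary \ref{cor1} appears in the abstract of Maeta's paper \cite{Ma2}. However, the later papers \cite{MOR,CG1,CG2,FY} establish only special cases of it, and the account in \cite{FLY} does not list it as known. We have not examined the argument in \cite{Ma2} and do not use it.
\end{rem}

For $k\ge4$ the results of \cite{MOR} assume that the scalar curvature is constant. By the Gauss equation, this means that the squared norm $S$ of the second fundamental form is constant. Without this assumption we prove the following estimate for all orders.

\begin{thm}\label{thm2}
For $n\ge2$ and $k\ge3$ there is a constant $C(n,k)$ with the following property. If $M^n$ is a proper CMC $k$-harmonic hypersurface in $\R$, and the closed geodesic ball of radius $r$ about $p\in M$ is compact, then
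\begin{equation*}
S(p)\le C(n,k)\big(|c|+r^{-2}\big).
\end{equation*}
\end{thm}

Taking $c=0$ and $r\to\infty$, we obtain Maeta's conjecture for complete CMC hypersurfaces. No assumption on curvature, volume growth or integrability is needed.

\begin{cor}\label{cor2}
For all $n\ge 2$ and $k\ge3$, every complete CMC $k$-harmonic hypersurface in $\RR^{n+1}$ is minimal.
\end{cor}

For $k=4$ the estimate gives a counterpart of Theorem \ref{thm1} in all space forms.

\begin{thm}\label{thm3}
Let $M^n$ $(n\ge3)$ be a complete proper CMC $4$-harmonic hypersurface in $\R$ with mean curvature $H$. Then $c=1$ and $S=\frac n2\big(1+\sqrt{1+8H^2}\big)$. In particular, the scalar curvature of $M$ is constant.
\end{thm}

In two situations we show that a local solution always extends to a complete one. The first leads to a local version of Corollary \ref{cor2} for surfaces.

\begin{thm}\label{thm4}
For all $k\ge3$, every CMC $k$-harmonic surface in $\RR^3$ is minimal.
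\end{thm}

The second does not involve polyharmonicity.

\begin{thm}\label{thm5}
Let $\phi:M^n\to\R$ be a hypersurface with constant mean curvature and constant scalar curvature. Then there are a complete analytic hypersurface $\hat\phi:\hat M^n\to\R$ with the same two constants and a local isometry $\iota:M\to\hat M$ such that $\phi=\hat\phi\circ\iota$.
\end{thm}

By Theorems \ref{thm1} and \ref{thm5}, every proper CMC triharmonic hypersurface is a piece of a complete one. Chen-Guan \cite[Theorem 1.10]{CG1}, using a theorem of Cheng-Wan \cite{CW}, proved the next statement for complete hypersurfaces. It therefore holds in general.

\begin{cor}\label{cor3}
A proper CMC triharmonic hypersurface in $\mathbb{S}^4$ is locally $\mathbb{S}^3(1/\sqrt3)$ or $\mathbb{S}^2(a)\times\mathbb{S}^1(\sqrt{1-a^2})$, where $a^2$ is the real root of $9x^3-16x^2+10x-2$.
\end{cor}

\begin{rem}
Theorem \ref{thm5} reduces local problems of Chern type to complete ones. A related local result is Bryant's conjecture on minimal hypersurfaces in $\mathbb{S}^4$, recently proved by Qian-Tao \cite{QT}.
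\end{rem}

It is natural to expect that Theorem \ref{thm1} holds for every $k$. We do not prove this. In particular, we leave open incomplete hypersurfaces with $n\ge3$ and $k\ge4$ (see Remark \ref{rem-cone}), and complete ones with $c\ne0$ and $k\ge5$.

Sect.~\ref{sect:2} collects the formulae we need, and Sect.~\ref{sect:3} contains the proof of Theorem \ref{thm1}. In Sect.~\ref{sect:4} we prove Theorems \ref{thm2} and \ref{thm3}. In Sect.~\ref{sect:5} we give an algebraic criterion for completeness and deduce Theorems \ref{thm4} and \ref{thm5}.

\section{Preliminaries and notations}\label{sect:2}

\subsection{Fundamental formulae of CMC hypersurfaces in $\R$}
All hypersurfaces are connected and immersed, and carry a unit normal field $\xi$. We write $\nabla$ and $\bar\nabla$ for the connections of $M$ and $\R$, and $A=-\bar\nabla\xi$ for the shape operator. Thus $nH=\tr A$ and $S=|A|^2\ge nH^2$. The components of $\nabla^jA$ in an orthonormal frame $\{e_i\}$ are $h_{ab\,i_1\cdots i_j}$. As in \cite{CG1}, the Laplacians have the sign $\Delta=-\tr\nabla^2$.

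Let $H$ be constant. Then $M$ is real analytic, $\nabla A$ is totally symmetric, $\dv A=0$, and Simons' identity reads
\begin{equation}\label{simons}
-\Delta A=(cn-S)A-cnH\,I+nHA^2 .
\end{equation}
We use two standard analytic facts.

\emph{Interior estimates.} Suppose that $|A|$ and $|c|$ are bounded on a compact geodesic ball of radius $1$. Then a neighborhood of the center, of uniform size, is a graph with bounded gradient. Schauder estimates for the CMC equation bound every $|\nabla^jA|$ at the center.

\emph{The Omori-Yau principle} \cite{Yau}. Let $M$ be complete with Ricci curvature bounded below, and let $u\in C^2(M)$ be bounded above. Then there are points $p_l$ with $u(p_l)\to\sup u$ and $\liminf\Delta u(p_l)\ge0$.

\subsection{$k$-harmonic CMC hypersurfaces in $\R$}
For $k\ge3$, the Euler-Lagrange equation of $E_k$ (see \cite{Ma1,MOR}) can be written as
\begin{equation*}
\barlp^{k-1}\tau-\sum_i\bar R(\barlp^{k-2}\tau,e_i)e_i-\sum_{a+b=k-3}\sum_i\bar R(\bar\nabla_{e_i}\barlp^a\tau,\barlp^b\tau)e_i=0 ,
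\end{equation*}
where $a,b\ge0$. Here $\bar R(X,Y)Z=c(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$ and $\tau=nH\xi$. Put $V_j=\barlp^j\xi$. For a vector field $V$ along $M$, let $V^\top$ be its tangential part and let $\dv V=\sum_i\langle\bar\nabla_{e_i}V,e_i\rangle$. If $H$ is a nonzero constant, we divide by $nH$ and obtain
\begin{equation}\label{k-harm}
V_{k-1}=c\big(nV_{k-2}-V_{k-2}^\top\big)+cnH\sum_{a+b=k-3}\big(\bar\nabla_{V_b^\top}V_a-(\dv V_a)V_b\big).
\end{equation}
For $c=0$ this says that $\Delta^{k-1}\xi=0$ componentwise.

For a function $f$ and a tangent field $X$, the Gauss and Weingarten formulae give
\begin{equation}\label{recursion}
\barlp(f\xi+X)=\big(\Delta f+Sf-2\langle A,\nabla X\rangle\big)\xi+\Delta X+A^2X+2A\nabla f .
\end{equation}
Hence the components of each $V_j$ are polynomials in those of $A$ and its derivatives, and
\begin{equation}\label{V12}
V_1=S\xi,\qquad V_2=(\Delta S+S^2)\xi+2A\nabla S .
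\end{equation}
Since $\dv(f\xi)=-nHf$, equation \eqref{k-harm} becomes
\begin{equation}\label{tri}
\Delta S+S^2-cnS-cn^2H^2=0,\qquad A\nabla S=0
\end{equation}
for $k=3$, and
\begin{equation}\label{four}
V_3-cnV_2-2cn^2H^2V_1=-cV_2^\top
\end{equation}
for $k=4$.

\section{Proof of Theorem \ref{thm1}}\label{sect:3}

Suppose that $S$ is not constant. By \eqref{tri} there is a nonempty open set on which $\cD=\ker A$ has constant dimension $s\ge1$ and contains $\nabla S$. We work on this set. Note that $s<n$, since $H\ne0$.

\subsection{The shape operator along its kernel}
For sections $T$ of $\cD$ and $X$ of $\cD^\perp$, let $C_TX$ be the $\cD^\perp$-component of $-\nabla_XT$. This is tensorial in $T$ and $X$. In the rest of this section we regard $A$ as an invertible endomorphism of $\cD^\perp$. The following lemma is classical (cf. \cite{DG}).

\begin{lem}\label{lem-null}
The distribution $\cD$ is integrable, its leaves are totally geodesic in $\R$, and
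\begin{equation}\label{eq-AC}
\nabla_TA=AC_T\quad\text{for }T\in\cD.
\end{equation}
Let $\gamma$ be a unit speed geodesic in a leaf. In a parallel frame of $\cD^\perp$ along $\gamma$ we have $A(t)=A(0)J(t)^{-1}$ for small $t$, where
\begin{equation*}
J''+cJ=0,\qquad J(0)=I,\qquad J'(0)=-C_{\gamma'(0)} .
\end{equation*}
\end{lem}

\begin{proof}
For a section $T$ of $\cD$ and any tangent vector $Y$, the Codazzi equation gives $(\nabla_TA)Y=(\nabla_YA)T=-A\nabla_YT$. This proves \eqref{eq-AC}. For another section $T'$ of $\cD$ it gives
\[
\langle A\nabla_TT',Y\rangle=-\langle(\nabla_TA)Y,T'\rangle=\langle\nabla_YT,AT'\rangle=0.
\]
So $\nabla_TT'\in\cD$, and the leaves are totally geodesic in $M$. They are totally geodesic in $\R$ because $A$ vanishes on $\cD$.

Extend $\gamma'$ locally to a unit section $T$ of $\cD$ with $\nabla_TT=0$. The endomorphism $B=-\nabla T$ preserves $\cD$ and satisfies $\nabla_TB=B^2+R(\cdot,T)T$. By the Gauss equation, $C=C_T$ satisfies $C'=C^2+cI$ along $\gamma$. Define $J$ by $J'=-CJ$ and $J(0)=I$. Then $J''=-cJ$, and $(AJ)'=0$ by \eqref{eq-AC}.
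\end{proof}

We use this formula far outside the given piece of $M$. A continuation idea of this kind, for a system of ordinary differential equations, is also used in \cite{FHY}.

\subsection{The case $c\ne0$}
The function $\tr\big(A(0)J(t)^{-1}\big)$ is meromorphic in $t\in\CC$ and equals $nH$ for small real $t$. So it equals $nH$ identically. At $t=\pi/\sqrt c\in\CC$ we have $J=-I$. Hence $-nH=nH$, a contradiction.

\subsection{The case $c=0$}
Fix a point $p$. Near $p$, its leaf is an open subset of the affine space $p+\cD_p$. Along the leaf, $\xi$ and $\cD^\perp$ are constant and parallel transport is Euclidean translation. Let $y=(y_1,\dots,y_s)$ be orthonormal coordinates on $\cD_p$. With $C_y$ taken at $p$, Lemma \ref{lem-null} gives
\begin{equation*}
A(y)=A(0)(I-C_y)^{-1},\qquad S(y)=\tr\big(A(y)^2\big)
\end{equation*}
at the point $p+y$, for small $y$. These formulae define rational functions on $\RR^s$. Put $Q(y)=\det(I-C_y)$. The symmetry of $A(y)$ and the equation $\tr A(y)=nH$ are rational identities valid near $0$, so they hold wherever $Q\ne0$. Therefore
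\begin{equation}\label{eq-lower}
S(y)\ge nH^2>0\quad\text{for all }y\in\RR^s\text{ with }Q(y)\ne0 .
\end{equation}

At each point of the leaf near $p$, \eqref{eq-AC} gives $\tr C_{\partial_a}=\tr(A^{-1}\partial_aA)=-\partial_aQ/Q$. Since $\nabla S$ is a section of $\cD$, we have $-\Delta S=\sum_a\partial_a^2S-\tr C_{\nabla S}$. The first equation of \eqref{tri} thus becomes
\begin{equation}\label{eq-rational}
\sum_{a=1}^s\Big(\partial_a^2S+\frac{\partial_aQ}{Q}\,\partial_aS\Big)=S^2 ,
\end{equation}
which is again an identity of rational functions.

Define the degree of a rational function as the total degree of its numerator minus that of its denominator, with $\deg0=-\infty$. Degrees add under multiplication, and each $\partial_a$ lowers the degree by at least one. Let $d=\deg S$. The left side of \eqref{eq-rational} has degree at most $d-2$, and the right side has degree $2d$. Hence $d\le-2$. It follows that $S(ty)\to0$ as $t\to\infty$ for generic $y\in\RR^s$. This contradicts \eqref{eq-lower} and proves Theorem \ref{thm1}.

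If $c=0$ and $S$ is constant, then \eqref{tri} gives $S=0$, contrary to $H\neq 0$. This proves Corollary \ref{cor1}.

\section{Complete $k$-harmonic CMC hypersurfaces}\label{sect:4}

\begin{lem}\label{lem-liouville}
Let $M$ be a complete CMC hypersurface in $\RR^{n+1}$, possibly minimal, with $|A|$ bounded. If $\Delta^m\xi=0$ for some $m\ge1$, then $A=0$.
\end{lem}

\begin{proof}
The Ricci curvature is bounded. By the interior estimates and \eqref{recursion}, every $\Delta^j\xi$ is bounded. Suppose that $m\ge2$. Let $u$ be a component of $\Delta^{m-2}\xi$ and put $v=\Delta u$, so that $\Delta v=0$.

For $t>0$ the bounded function $w=tv-u$ satisfies $\Delta w=-v$. Along an Omori-Yau sequence for $w$ we therefore have $\limsup v\le0$, and so $\sup w\le\sup|u|$. Hence $t\sup v\le2\sup|u|$ for all $t>0$, which gives $v\le0$. The same argument applies to $-u$, so $v=0$.

Thus $\Delta^{m-1}\xi=0$. By induction, $S\xi=\Delta\xi=0$.
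\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the point selection argument familiar from minimal surface theory (cf. \cite{CS}). Because the factor $H$ has been divided out of \eqref{k-harm}, that equation still constrains a blow-up limit which is minimal.

If the theorem fails, there are $M_l$, $p_l$, $r_l$ as in the statement with $S(p_l)\ge l^2(|c|+r_l^{-2})$. Let $x_l$ maximize $|A|(x)\big(r_l-d(x,p_l)\big)$ on the closed ball. Put $\lambda_l=|A|(x_l)$ and $s_l=r_l-d(x_l,p_l)$. Then
\[
\lambda_ls_l\ge|A|(p_l)\,r_l\ge l,\qquad \lambda_l\ge|A|(p_l)\ge l\sqrt{|c|},
\]
and $|A|\le2\lambda_l$ on the ball of radius $s_l/2$ about $x_l$.

Multiply all lengths by $\lambda_l$. We obtain CMC hypersurfaces in space forms of curvature $c_l=c/\lambda_l^2\to0$, which satisfy \eqref{k-harm} with $c_l$ in place of $c$. They have $|A|(x_l)=1$, and $|A|\le2$ on the compact ball of radius $l/2$ about $x_l$. By the interior estimates, a subsequence converges smoothly, as pointed immersions, to a complete CMC hypersurface in $\RR^{n+1}$. The limit has $|A|\le2$ everywhere and $|A|=1$ at the base point.

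The right side of \eqref{k-harm} is $c_l$ times a locally uniformly bounded quantity. So the limit satisfies $\Delta^{k-1}\xi=0$, contradicting Lemma \ref{lem-liouville}.
\end{proof}

For complete proper $M$ we conclude that $0<nH^2\le S\le C(n,k)|c|$. This proves Corollary \ref{cor2}.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, $c\ne0$ and $|A|$ is bounded. Hence all $V_j$ are bounded and the Omori-Yau principle applies. Let $\lambda,\mu\in\CC$ be the roots of $t^2-cnt-2cn^2H^2$, with $\re\mu\le\re\lambda$. If $c=1$, then $\mu<0<\lambda$. If $c=-1$, then $\re\mu\le-n/2$ and $\re\lambda<0$.

Consider the complex vector field $W=V_2-\lambda V_1$. Since $V_1$ is normal, $W^\top=V_2^\top$, and \eqref{four} takes the form
\[
\barlp W=\mu W-cW^\top .
\]
Consequently
\[
\tfrac12\Delta|W|^2=(\re\mu)|W|^2-c|W^\top|^2-|\bar\nabla W|^2\le-\delta|W|^2 ,
\]
where $\delta=-\mu>0$ if $c=1$, and $\delta=n/2-1>0$ if $c=-1$. The Omori-Yau principle gives $W=0$.

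By \eqref{V12}, the normal part of $W=0$ reads $\Delta S=S(\lambda-S)$. In particular $\lambda$ is real. We apply the Omori-Yau principle to $S$ and to $-S$. Since $\inf S>0$, this gives $\sup S\le\lambda\le\inf S$. Hence $S=\lambda>0$, which forces $c=1$ and gives the stated value.
\end{proof}

\section{Extension to complete hypersurfaces}\label{sect:5}

The germs of analytic hypersurfaces in $\R$ with a chosen unit normal form a Hausdorff analytic manifold, which is immersed in $\R$. A CMC hypersurface $M$ maps by a local isometry into one connected component $\hat M$ of this manifold, its \emph{maximal continuation}. By analyticity, $\hat M$ has the same constant mean curvature. It satisfies \eqref{k-harm} if $M$ does, and it has constant $S$ if $M$ does. Throughout this section we replace $M$ by $\hat M$.

\subsection{A criterion for completeness}
Let $F$ be a connected component of the orthonormal frame bundle of $M$, and let $D_1,\dots,D_n$ be its standard horizontal vector fields. The components $h_{ab\,i_1\cdots i_j}$ are analytic functions on $F$, and $D_i$ acts on them by appending the index $i$. Let $\cR$ be the $\RR$-algebra they generate. It is an integral domain, and we denote its fraction field by $K$.

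A sum of nonzero squares in $K$ is nonzero. So $K$ and all its subfields can be ordered, by the Artin-Schreier theorem (see \cite[Chapter 1]{BCR}). An element $f$ of an ordered field containing $\RR$ is \emph{bounded} if $|f|\le a$ for some $a\in\RR$.

\begin{prop}\label{prop-ext}
Suppose that, for every ordering of $K$, every element of $\cR$ is bounded. Then $M$ is complete.
\end{prop}

\begin{proof}
\emph{Step 1: $K$ is finitely generated over $\RR$.}
We use the ranking argument of differential algebra (cf. \cite{Kol}). For $\alpha\in\mathbb{N}^n$ with $|\alpha|\ge2$, let $h_\alpha$ be the component of $\nabla^{|\alpha|-2}A$ whose indices are nondecreasing and contain each $i$ exactly $\alpha_i$ times. Let $\epsilon_i$ be the $i$-th unit multi-index. By the Codazzi, Ricci and Gauss equations, the $h_\alpha$ generate $\cR$, and $D_ih_\alpha-h_{\alpha+\epsilon_i}$ is a polynomial in the $h_\beta$ with $|\beta|\le|\alpha|$.

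Order the multi-indices first by length and then lexicographically, and put $K_{<\alpha}=\RR(h_\beta:\beta<\alpha)$. Then $D_iK_{<\alpha}\subset K_{<\alpha+\epsilon_i}$. Let $\Lambda$ be the set of $\alpha$ for which $h_\alpha$ is algebraic over $K_{<\alpha}$. If $\alpha\in\Lambda$, differentiating the minimal equation of $h_\alpha$ gives
\[
h_{\alpha+\epsilon_i}\in K_{<\alpha+\epsilon_i}\quad\text{for all }i .
\]
By Dickson's lemma, $\Lambda$ has finitely many minimal elements for the componentwise order. Choose $N\ge2$ larger than their lengths, and put $K_N=\RR(h_\alpha:|\alpha|\le N)$. Then $K$ is purely transcendental over $K_N$, with basis $\{h_\alpha:|\alpha|>N,\ \alpha\notin\Lambda\}$.

If this basis contained an element $t$, we could write $K=K'(t)$ with $t$ transcendental over $K'$. An ordering of $K'$ extends to $K$ so that $t$ exceeds every element of $K'$. Since $t\in\cR$, this contradicts the hypothesis. Hence $K=K_N$.

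\emph{Step 2: a maximum principle for $\cR$.}
Let $\cR_N=\RR[h_\alpha:|\alpha|\le N]$. Choose $0\ne b\in\cR_N$ such that $\cR_N[1/b]$ contains all $h_\alpha$ with $|\alpha|=N+1$, and such that the variety $Y=\operatorname{Spec}\cR_N[1/b]$ is smooth. The ring $\cR_N[1/b]$ is stable under the $D_i$, so it contains $\cR$. Thus the elements of $\cR$ are holomorphic functions on $Y(\CC)$, and the $D_i$ are holomorphic vector fields there.

By Hironaka's theorem \cite{Hir} over $\RR$, the variety $Y$ is the complement of a simple normal crossings divisor $Z$ in a smooth projective real variety $\bar Y$. So each point $q\in\bar Y(\RR)$ has local parameters $z_1,\dots,z_d$, defined over $\RR$, such that $Z\subset\{z_1\cdots z_d=0\}$ near $q$.

We claim that every $f\in\cR$ is regular at $q$. Otherwise $f$ has a pole along a coordinate hyperplane, say $z_d=0$. Taylor expansion at $q$ embeds $K$ in $\RR((z_1))\cdots((z_d))$. This field has an ordering in which $z_d$ is positive and smaller than every positive element of $\RR((z_1))\cdots((z_{d-1}))$. As $f$ has negative order in $z_d$, it is unbounded for the induced ordering of $K$. This contradiction proves the claim.

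Take a small closed polydisc $P=\{|z_i|\le\varepsilon\}\subset\bar Y(\CC)$ about $q$, independent of $f$. Each $f\in\cR$ is holomorphic near $P$ off the coordinate hyperplanes. By the claim, its Laurent expansion has no negative powers, so $f$ is holomorphic near all of $P$. Hence $|f|$ attains its maximum over $P$ on the torus $\{|z_1|=\dots=|z_d|=\varepsilon\}$, which lies in $Y(\CC)$.

Finitely many such polydiscs cover the compact set $\bar Y(\RR)$. Let $E\subset Y(\CC)$ be the union of their tori. Each frame with $b\ne0$ determines a point of $Y(\RR)$ by evaluation, and these frames are dense in $F$. Therefore
\begin{equation}\label{eq-max}
\sup_F|f|\le\max_E|f|\quad\text{for all }f\in\cR .
\end{equation}

\emph{Step 3: a uniform radius of analyticity.}
Cover the compact set $E$ by finitely many coordinate polydiscs in $Y(\CC)$. Apply Cauchy's estimate $j$ times, shrinking the radii by a fixed multiple of $1/j$ each time. This gives $|D_{i_j}\cdots D_{i_1}h_{ab}|\le C^{j+1}j!$ on $E$, with $C$ independent of $j$. By \eqref{eq-max},
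\begin{equation}\label{eq-analytic}
|h_{ab\,i_1\cdots i_j}|\le C^{j+1}j!\quad\text{on }F .
\end{equation}

Fix $p\in M$. Use normal coordinates $y$ at $p$ and a radially parallel frame. The components of $A$ are then
\[
h_{ab}(y)=\sum_{j\ge0}\frac1{j!}\sum_{i_1,\dots,i_j}h_{ab\,i_1\cdots i_j}(p)\,y_{i_1}\cdots y_{i_j}.
\]
By \eqref{eq-analytic}, they are holomorphic and bounded on a complex ball, with radius and bound independent of $p$. In the standard linear model of $\R$, the moving frame along the ray $t\mapsto ty$ solves the linear system
\[
\phi'=\sum_iy_ie_i,\qquad e_a'=\sum_iy_ih_{ia}(ty)\,\xi-cy_a\phi,\qquad \xi'=-\sum_{i,a}y_ih_{ia}(ty)\,e_a .
\]
We normalize the initial frame by an ambient isometry. Then $\phi\circ\exp_p$ extends holomorphically to the same ball, with a bound independent of $p$. Its differential at $0$ is isometric. By Cauchy's estimate, it is an analytic immersion into $\R$ on a real ball whose radius $\varepsilon_0>0$ is independent of $p$.

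The germs of this immersion belong to $M$, since $M$ is maximal. The radial lines are geodesics, by analyticity. So every unit speed geodesic from every point of $M$ is defined for time $\varepsilon_0$, and $M$ is complete.
\end{proof}

\subsection{Proofs of Theorems \ref{thm4} and \ref{thm5}}
We verify the hypothesis of Proposition \ref{prop-ext} by iterating Simons' identity. By an \emph{expression of order $j$} we mean a linear combination, with constant coefficients, of contractions of tensor products of the metric and $A,\dots,\nabla^jA$. It has \emph{type $j$} if each product contains at most one factor $\nabla^jA$. We give $\nabla^iA$ the weight $i+1$.

\begin{lem}\label{lem-top}
On a CMC hypersurface, for every $j\ge0$, the functions
\[
\Delta^jS-(-2)^j|\nabla^jA|^2\quad\text{and}\quad\langle V_{j+1},\xi\rangle-(-2)^j|\nabla^jA|^2
\]
and the field $V_{j+1}^\top$ have type $j$. If $c=0$, they are homogeneous of weight $2j+2$.
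\end{lem}

\begin{proof}
By \eqref{simons} and the Ricci identities, $\Delta\nabla^iA$ is an expression of order $i$. The Leibniz rule now gives three facts. If $T$ has order $j$, then $T$ and $\nabla T$ have type $j+1$. If $T$ has type $j$, then $\Delta T$ has type $j+1$. Finally, $\Delta|\nabla^jA|^2+2|\nabla^{j+1}A|^2$ has order $j$.

All three quantities in the lemma vanish for $j=0$, and the claim follows by induction from \eqref{recursion}. When $c=0$, each step raises the weight by two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Fix an ordering of $K$. The components of $A$ are bounded, because the sum of their squares is the real number $S$. Let $j\ge1$, and suppose that the components of $A,\dots,\nabla^{j-1}A$ are bounded. Let $t\in K$ be the largest absolute value of a component of $\nabla^jA$. Since $\Delta^jS=0$, Lemma \ref{lem-top} gives $t^2\le a(1+t)$ for some $a\in\RR$. Hence $t$ is bounded. By induction every element of $\cR$ is bounded, and Proposition \ref{prop-ext} applies.
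\end{proof}

For Theorem \ref{thm4} we need a statement about formal power series. For $u\in\RR[[y_1,y_2]]$ without constant or linear terms, the metric, unit normal, mean curvature and Laplacian of the graph of $u$ are defined by the usual formulae.

\begin{lem}\label{lem-formal}
If such a formal graph is minimal and $\Delta^m\xi=0$ for some $m\ge1$, then $u=0$.
\end{lem}

\begin{proof}
Take a formal isothermal coordinate $z$. The position vector $\phi$ is harmonic, so $\phi_z$ is a null vector in $\CC[[z]]^3$. After exchanging $z$ and $\bar z$ if necessary, we have the Weierstrass representation
\[
\phi_z=\tfrac12f\,\big(1-g^2,\ i(1+g^2),\ 2g\big),\qquad f,g\in\CC[[z]],\quad f(0)\ne0,\quad g(0)=0 .
\]
Suppose that $u\ne0$. Then $g\ne0$. Put $\sigma=1+g\bar g$. The last component of $\xi$ is $\pm(2\sigma^{-1}-1)$, and $\Delta=-4(f\bar f)^{-1}\sigma^{-2}\partial_z\partial_{\bar z}$.

Let $\mathcal B\subset\CC((z))((\bar z))$ be the ring of finite sums $\sum_ia_i(z)b_i(\bar z)$ of products of Laurent series. It is stable under $\partial_z$ and $\partial_{\bar z}$, it contains $\sigma$, and $\omega=(gg'/f)\overline{(gg'/f)}$ is a unit in it. For $b\in\mathcal B$ and $l\ge1$,
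\[
\Delta(b\sigma^{-l})\in\big(-4l(l+1)\,\omega b+\sigma\mathcal B\big)\sigma^{-l-4}.
\]
So $\Delta^m\sigma^{-1}=0$ implies $\omega^m\in\sigma\mathcal B$, and hence $\sigma^{-1}\in\mathcal B$.

The coefficients of the powers of $\bar z$ in $\sigma^{-1}=\sum_j(-g)^j\bar g^j$ must then span a finite-dimensional space over $\CC$. Let $e\ge1$ be the order of vanishing of $g$. The coefficient of $\bar z^{ej}$ is a polynomial in $g$ of degree exactly $j$, and these polynomials are linearly independent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose that $H\ne0$, so that $V_{j+1}=\Delta^{j+1}\xi=0$ for all $j\ge k-2$. By Proposition \ref{prop-ext} and Corollary \ref{cor2}, we reach a contradiction once we show that $\cR$ is bounded for every ordering of $K$.

Fix an ordering and pass to the real closure of $K$. Its bounded elements form a ring $\mathcal O$. Taking the nearest real number defines an $\RR$-algebra homomorphism $\operatorname{st}:\mathcal O\to\RR$. In the real closure, put
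\[
\rho=\max_{0\le j\le k-2}|\nabla^jA|^{1/(j+1)}>0,\qquad t_j=\rho^{-j-1}|\nabla^jA| .
\]
Then $t_j\le1$ for $j\le k-2$, with equality for some $j$. If $j>k-2$ and $t_0,\dots,t_{j-1}\in\mathcal O$, then $V_{j+1}=0$ and Lemma \ref{lem-top} give $t_j^2\le a(1+t_j)$ for some $a\in\RR$. Hence all $t_j$ lie in $\mathcal O$. It remains to show that $\rho\in\mathcal O$. Suppose not; then $\operatorname{st}(H/\rho)=0$.

At each frame, $M$ is locally the graph over its tangent plane of a series $u(y)=\sum_{|\alpha|\ge2}u_\alpha y^\alpha$. Give $u_\alpha$ the weight $|\alpha|-1$. Then $h_\alpha-\alpha!\,u_\alpha$ is a universal polynomial of weight $|\alpha|-1$ in the $u_\beta$ with $|\beta|<|\alpha|$. Inverting these relations, we see that $u_\alpha\in\cR$ is a homogeneous polynomial of weight $|\alpha|-1$ in the $h_\beta$. So we may define
\[
\tilde u(y)=\sum_{|\alpha|\ge2}\operatorname{st}\big(\rho^{1-|\alpha|}u_\alpha\big)\,y^\alpha\in\RR[[y_1,y_2]] .
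\]
This series is nonzero, because some $t_j$ equals $1$.

The Taylor coefficients of the mean curvature and of $\Delta^{k-1}\xi$ for a graph are universal weighted homogeneous polynomials in the $u_\alpha$. Hence the formal graph of $\tilde u$ has constant mean curvature $\operatorname{st}(H/\rho)=0$ and satisfies $\Delta^{k-1}\xi=0$. This contradicts Lemma \ref{lem-formal}.
\end{proof}

\begin{rem}\label{rem-cone}
This proof uses $n=2$ only through Lemma \ref{lem-formal}, and that lemma fails for $n\ge3$. Indeed, the cone in $\RR^4$ over the minimal Clifford torus has $S=2/t^2$, where $t$ is the distance to the vertex. Thus $\Delta S+S^2=0$ and $A\nabla S=0$, so $\Delta^2\xi=0$ by \eqref{V12}. The same holds for its products with Euclidean spaces. To remove completeness from Corollary \ref{cor2} by our method, one would have to exclude such hypersurfaces as blow-up limits of proper solutions.
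\end{rem}

\end{document}
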